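\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Diff}{Diff}

\title[Periodic measures inside homoclinic classes]{Dominated Pesin theory with a zero exponent:\\ periodic measures inside homoclinic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a $C^1$-generic diffeomorphism, every ergodic measure is a limit of periodic orbits. Bonatti conjectured that if the measure is carried by a homoclinic class, then these orbits can be found inside the class. We prove this for non-hyperbolic measures whose zero exponent belongs to an oriented one-dimensional bundle of a dominated splitting of the class. The class need not be isolated, and the other bundles need not be uniformly hyperbolic. Consequently, far from homoclinic tangencies, periodic measures are dense among all invariant measures of every homoclinic class whose center bundles have invariant orientations. No orientation is needed if the support of the measure carries some measure with nonzero center exponent.
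\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quick presentation of the results}

Let $f$ be a diffeomorphism of a closed manifold $M$ and let $H$ be a homoclinic class of $f$. We write $\cM_f(H)$ for the simplex of invariant probability measures on $H$, and $\cP(H)$ for the weak$\ast$ closure of the measures carried by periodic orbits contained in $H$. If $H$ is a hyperbolic basic set, the two sets coincide.

Without hyperbolicity, Ma\~n\'e's ergodic closing lemma \cite{Ma} still shows, for $C^1$-generic $f$, that each ergodic measure on $H$ is a limit of periodic orbits. These orbits lie near $H$, but they may belong to other classes. Bonatti \cite[Conjecture 2]{Bo} conjectured that they can be taken in $H$. If the measure is hyperbolic and its stable/unstable splitting is dominated, this follows from the uniform size of invariant manifolds \cite{C3,BBG}. Here we treat measures with a zero exponent, for which these manifolds miss one dimension.

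\medskip\noindent\textbf{Standing hypothesis.}
The diffeomorphism $f$ is $C^1$-generic, $H$ is a homoclinic class, and $\Lambda\subset H$ is a compact invariant set with a dominated splitting
\[
T_\Lambda M=E\oplus E^c\oplus F,\qquad \dim E^c=1 .
\]
The class $H$ contains a periodic point $p$ whose index (stable dimension) is $\dim E$ or $\dim E+1$.

\medskip
The bundles $E$ and $F$ may be trivial, and we do not ask them to be contracted or expanded. For an invariant measure $\nu$ on $\Lambda$, let $\lambda(\nu)$ be its mean Lyapunov exponent along $E^c$. A compact invariant set $K\subset\Lambda$ is \emph{neutral} if $\lambda$ vanishes on every invariant measure on $K$.

\begin{theorem}\label{t1}
Under the Standing hypothesis, let $\mu$ be an ergodic measure on $\Lambda$ with $\lambda(\mu)=0$. If $\supp\mu$ is not neutral, then $\mu\in\cP(H)$.
\end{theorem}

In Theorem~\ref{t1} one may take $\Lambda=\supp\mu$. Our main result removes the condition on the support when the splitting exists on the whole class.

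\begin{theorem}\label{t2}
Assume the Standing hypothesis with $\Lambda=H$. Assume that $Df$ preserves an orientation of $E^c$ over $H$, or just over each neutral subset of $H$. Then every ergodic measure $\mu$ on $H$ with $\lambda(\mu)=0$ belongs to $\cP(H)$.
\end{theorem}

Now let $f$ be generic among the diffeomorphisms that cannot be $C^1$-approximated by one with a homoclinic tangency. By \cite[Theorem 1.1]{CSY}, each homoclinic class $H$ has a dominated splitting
\begin{equation}\label{e.csy}
T_HM=E^s\oplus E_1\oplus\dots\oplus E_k\oplus E^u ,
\end{equation}
with $E^s$ uniformly contracted, $E^u$ uniformly expanded and $\dim E_i=1$. Moreover, for each $i$, $H$ contains periodic orbits whose exponent along $E_i$ is arbitrarily close to $0$.

\begin{corollary}\label{c.far}
Let $H$ be a homoclinic class of a $C^1$-generic diffeomorphism far from homoclinic tangencies.
\begin{enumerate}
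\item If $Df$ preserves an orientation of each $E_i$, then $\cP(H)=\cM_f(H)$. Hence $\cM_f(H)$ is a point or the Poulsen simplex, and its Baire generic element is ergodic and has support $H$.
\item Without any assumption on orientations, $\cP(H)$ contains every ergodic measure on $H$ whose support contains a periodic point. This includes every ergodic measure with support $H$.
\end{enumerate}
\end{corollary}

Item (1) answers, for these classes, the question on convex sums studied in \cite{BBG}, with no hyperbolicity assumption on the measures. A convex sum, with positive weights, of ergodic measures carried by such classes is a limit of ergodic measures if and only if all its terms are carried by one class. The condition is necessary because a Hausdorff limit of transitive sets is chain transitive.

We do not prove the whole conjecture. Center bundles of dimension at least two are not treated. Far from tangencies, the only ergodic measures left out are those supported in a neutral set over which the center bundle has no invariant orientation.

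Let us sketch the proof. To put a periodic orbit $P$ in the class, one must go from $p$ to $P$ and back. A perturbation that creates one connection may destroy the other. We therefore arrange that only one connection has to be created. The other comes from a \emph{gate}: a disk tangent to $E^c\oplus F$ that is attainable from $p$ by pseudo-orbits, or its time-reversed analogue. Gates survive every small perturbation (Lemma~\ref{l.gate}). Section~\ref{s.enter} creates the missing connection without moving $P$, however closely $P$ approaches itself. Section~\ref{s.gates} deduces Theorem~\ref{t1}.

For Theorem~\ref{t2}, we approximate $\mu$ by periodic orbits whose Hausdorff limit $K$ is maximal for inclusion. The remaining case is that $K$ is neutral. In Section~\ref{s.neutral} we insert many turns near $\mu$ into a pseudo-orbit of $H$ and remove its jumps by a small push along the center. Either the resulting orbit follows the pseudo-orbit away from $K$, which contradicts maximality, or it starts or ends at a gate.

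\subsection{Motivation and historical setting}

The density of periodic measures on basic sets is due to Sigmund \cite{Si}. Abdenur, Bonatti and Crovisier \cite{ABC} extended it to the isolated transitive sets of generic diffeomorphisms, where nearby periodic orbits belong to the set automatically. They asked whether it holds for all homoclinic classes.

Crovisier, Sambarino and Yang \cite{CSY} discuss this problem far from tangencies and give a partial answer. Bonatti and Zhang \cite{BZ} and Yang and Zhang \cite{YZ} approximate non-hyperbolic measures in partially hyperbolic systems with one center line, using robust cycles or minimal strong foliations. Wang \cite{Wa} produces weak periodic orbits inside any non-hyperbolic generic class, without prescribing their limit measure.

Bonatti's finiteness conjecture predicts that generic classes far from tangencies are isolated. Together with \cite{ABC}, it would imply Corollary~\ref{c.far}. A proof for partially hyperbolic diffeomorphisms of three-manifolds has been announced in \cite{YY}, but to our knowledge the conjecture is open when \eqref{e.csy} has several center bundles. We use nothing from \cite{YY}.

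Several ideas below come from earlier work. The persistence of gates is a variant of the continuation of Pliss points in \cite{Wa}. Center arcs attainable by pseudo-orbits come from \cite{BGW} and from Crovisier's central models \cite{C2}. Closing an orbit by a push along an oriented center is the method of Gan and Shi \cite{GS} and of Shi and Wang \cite{SW}. The order in which we use two perturbation tubes follows \cite{C1}.

\section{Preliminaries}

\subsection{Measures and pseudo-orbits}

The invariant probability on a periodic orbit $P$ is denoted by $\mu_P$. We fix a distance that defines the weak$\ast$ topology. For $g$ close to $f$, let $U(g)$ be the set of points attainable from the continuation of $p$ by pseudo-orbits of $g$ with arbitrarily small jumps. Let $S(g)$ be the analogous set for $g^{-1}$. These sets are compact and invariant, and they vary upper semicontinuously with $g$. Their intersection is the chain recurrence class of $p$. A point whose $\alpha$-limit set meets $U(g)$ belongs to $U(g)$.

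\subsection{Domination and size of invariant manifolds}

The splitting extends to the maximal invariant set $\tilde\Lambda$ in a neighborhood of $\Lambda$. By \cite{Go} there are a continuous Riemannian metric and $\kappa>0$ such that, over $\tilde\Lambda$, the three bundles are orthogonal and
\begin{equation}\label{e.dom}
\|Df|_{E_x}\|\le e^{\psi(x)-4\kappa},\qquad \|(Df|_{F_x})^{-1}\|\le e^{-\psi(x)-4\kappa},
\end{equation}
where $\psi=\log\|Df|_{E^c}\|$. Thus $\lambda(\nu)=\int\psi\,d\nu$. For $k\ge0$ put
\[
S_k(x)=\sum_{i=0}^{k-1}\psi(f^ix),\qquad S^-_k(x)=\sum_{i=1}^{k}\psi(f^{-i}x).
\]
We use the following consequences of the plaque family theorem (see \cite{HPS} and \cite[Section 8]{ABC}), together with their versions for $f^{-1}$.
\begin{itemize}
\item If $S_k(x)\le C+2\kappa k$ for all $k$, then the stable set of $x$ contains a $C^1$ disk tangent to $E$, whose radius depends only on $C$.
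\item If $S_k^-(x)\ge\chi k$ for all $k$, where $\chi>0$, then the unstable set of $x$ contains a $C^1$ disk tangent to $E^c\oplus F$, whose radius depends only on $\chi$.
\end{itemize}
The radii and the tangent cones of these disks are uniform for diffeomorphisms close to $f$.

\subsection{The connecting lemma}

We use Hayashi's lemma \cite{Ha} in the uniform form of Wen \cite{We}. For the description of the new orbit, see \cite{Ar,C1}.

\begin{lemma}\label{l.hay}
For each neighborhood $\cV$ of $f$ there are a neighborhood $\cV'\subset\cV$ of $f$, a number $\rho>1$ and an integer $N$ with the following property. Let $g\in\cV'$ and let $B=B(z,r)$, with $r$ smaller than a constant depending on $\cV$. Assume that $B,g(B),\dots,g^N(B)$ are pairwise disjoint, and call their union the \emph{tube}. Let $x,y$ be points outside the tube such that the forward orbit of $x$ and the backward orbit of $y$ reach $B(z,r/\rho)$.

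Then some $g'\in\cV$, equal to $g$ outside the tube, has an orbit segment from $x$ to $y$. Outside the tube, this segment is contained in the two given segments of orbits of $g$.
\end{lemma}

\subsection{Generic properties}

We assume that $f$ and $f^{-1}$ have the following properties, each of which is generic.
\begin{itemize}
\item[(G1)] Periodic orbits are hyperbolic, $H=U(f)\cap S(f)$, and $U(f)$ is the closure of the unstable manifold of the orbit of $p$. For $x,y\in H$, there are orbit segments going from arbitrarily near $x$ to arbitrarily near $y$ \cite{BC,CMP}.
\item[(G2)] For each ergodic $\mu$, the pair $(\mu,\supp\mu)$ is a limit of pairs $(\mu_P,P)$ with $P$ periodic, for the weak$\ast$ and Hausdorff topologies. The set $\cP(H)$ is convex \cite[Theorems 3.8 and 3.10]{ABC}.
\item[(G3)] If $P_n$ is a periodic orbit of $g_n$ and $g_n\to f$, then every limit of $(\mu_{P_n},P_n)$ is also a limit of such pairs for $f$.
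\item[(G4)] Let $\mathcal W$ belong to a fixed countable basis of open sets of measures. Consider the open set of $g$ that have a hyperbolic periodic orbit $P$ with $\mu_P\in\mathcal W$, such that the continuation of $P$ lies in the chain recurrence class of $p$ for all maps near $g$. Then $f$ is not in the boundary of this set.
\item[(G5)] Let $B^1\times B^2$ be a product of two closed Euclidean balls in a chart, taken from a fixed countable dense family of such boxes. Consider the set of $g$ for which $U(g)$ contains the graph of a $\frac12$-Lipschitz map $B^1\to B^2$. Then $f$ is not in the boundary of this set.
\end{itemize}
Property (G3) holds at the continuity points of the lower semicontinuous map that sends $g$ to the closure of the set of pairs of its hyperbolic periodic orbits. Indeed, any periodic orbit can be made hyperbolic by an arbitrarily small perturbation. The set in (G5) is closed, by the Arzel\`a--Ascoli theorem and the semicontinuity of $U$. So (G4) and (G5) remove countably many nowhere dense sets. As usual, $p$ ranges over countably many local continuations.

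\begin{definition}
A \emph{limit pair} is a limit $(\nu,K)$ of pairs $(\mu_{P_n},P_n)$, where the $P_n$ are periodic orbits of $f$ and $K\subset\Lambda$.

A point $z\in\Lambda$ is an \emph{unstable gate} if it is interior to a disk contained in $U(f)$ which, in a chart at $z$, is a $\frac14$-Lipschitz graph over $E^c_z\oplus F_z$. A \emph{stable gate} is an unstable gate for $f^{-1}$.
\end{definition}

\begin{lemma}\label{l.gate}
Let $z$ be an unstable gate and let $r>0$. For every $g$ close to $f$, the set $U(g)$ meets every disk of radius $r$ that is centered close enough to $z$ and is a $\frac14$-Lipschitz graph over $E_z$.
\end{lemma}

\begin{proof}
Take a box $B^1\times B^2$ as in (G5), centered very near $z$. Choose its factors with a common radius much smaller than $r$, and almost parallel to $E^c_z\oplus F_z$ and to $E_z$. Then $U(f)$ contains a $\frac12$-Lipschitz graph $B^1\to B^2$. By (G5), so does $U(g)$. The given disk contains a $\frac12$-Lipschitz graph $B^2\to B^1$. The two graphs meet, by the contraction principle.
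\end{proof}

\section{Entering the stable manifold of a weak periodic orbit}\label{s.enter}

Below, $W^u(p)$ is the unstable manifold of the orbit of $p$.

\begin{proposition}\label{p.enter}
Let $(\nu,K)$ be a limit pair, given by orbits $P_n\not\subset H$. Assume that $\lambda(\nu)=0$ and that $\lambda\le0$ on all invariant measures on $K$. Let $\cV$ be a neighborhood of $f$. Then for every large $n$ there is $g\in\cV$ such that:
\begin{itemize}
\item $g=f$ on $P_n$ and on the orbit of $p$;
\item $P_n$ is hyperbolic for $g$, with index $\dim E+1$;
\item $W^u(p,g)$ meets $W^s(P_n,g)$.
\end{itemize}
\end{proposition}

We have no lower bound for the distances between the points of $P_n$. So we do not aim at a chosen point of $P_n$. We push an orbit again and again towards the point of $P_n$ that is nearest at that moment.

\subsection{Choice of constants}

Take $\cV',\rho,N$ from Lemma~\ref{l.hay}. Let $L>1$ be a Lipschitz constant for the maps in $\cV'$ and their inverses.

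A translation of length $\eps r$ on a ball $B(z,\eps r)$ extends to a diffeomorphism supported in $B(z,\sqrt\eps\,r)$, at $C^1$-distance $O(\sqrt\eps)$ from the identity. Fix $\eps$ so small that $\rho\sqrt\eps<\frac12$ and that such perturbations, with disjoint supports, take maps close to $f$ into $\cV'$. Put $\theta=\eps/10$. Then fix an integer $T$, a number $A$ and an integer $T_*$ with
\[
e^{4\kappa T}>\frac{20}{\eps\theta},\qquad e^A=8L^T,\qquad T_*>N+T\Big(3+\frac{A+T\log L+1}{\eps}\Big).
\]

Almost every ergodic component of $\nu$ has zero center exponent, and so is not periodic. By the maximal ergodic theorem, there is a non-periodic point $y\in K$ with $S^-_k(y)\ge-\kappa k$ for all $k$. It has an unstable disk tangent to $F$. This disk is contained in $U(f)$, and it is disjoint from $P_n$ because $\alpha(y)\subset H$.

Let $\Pi$ be the union of the orbit of $p$ and of the periodic orbits in $K$ of period at most $T_*$. This is a finite hyperbolic set, so it is maximal invariant in some neighborhood $\Omega_0$. Choose an open set $\Omega\supset\Pi$ with $y\notin\overline\Omega$ and $f^i(\overline\Omega)\subset\Omega_0$ for $|i|\le T_*$. Then:
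\begin{equation}\label{e.run}
\text{every periodic orbit in $K\setminus\Pi$ has $T_*$ consecutive points outside $\overline\Omega$.}
\end{equation}

In this section, $o(1)$ tends to $0$ as $n\to\infty$, uniformly in all other indices. Each construction takes place at distance $o(1)$ from a point $x\in P_n$, and we read it in a chart at $x$ with the Euclidean norm of $T_xM$. Passing to a nearby point $x$ changes the norm and the bundles by $o(1)$. In these charts, $f^T$ is linear up to a $C^1$-error $o(1)$.

\subsection{The descent}

A \emph{configuration} is a triple $(x,z,D)$ such that:
\begin{itemize}
\item $x$ is a point of $P_n$ nearest to $z$, and $r=|z-x|>0$;
\item the $F$-component of $z-x$ has norm at most $2\theta r$;
\item $D$ is a disk of radius $\eps r$ centered at $z$, and is a graph over $F$ of slope $o(1)$.
\end{itemize}

\begin{lemma}\label{l.select}
Let $\Delta$ be a disk disjoint from $P_n$, centered at $w$, which is a graph over $F$ of slope $o(1)$. Assume that $d(w,P_n)\le r^*=o(1)$ and that $\Delta$ has radius $2r^*/\theta$. Then there is a configuration with $D\subset\Delta$ and $r\le r^*$.
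\end{lemma}

\begin{proof}
Let $z$ minimize $d(\cdot,P_n)+\theta|\cdot-w|$ on $\Delta$. Then $|z-w|\le r^*/\theta$ and $r=d(z,P_n)\le r^*$. If $x\in P_n$ is nearest to $z$, then $z$ also minimizes $|\cdot-x|+\theta|\cdot-w|$. Hence $|\langle z-x,v\rangle|\le\theta r$ for each unit vector $v$ tangent to $\Delta$ at $z$. Since the splitting is orthogonal, this bounds the $F$-component of $z-x$ by $2\theta r$.
\end{proof}

We apply the lemma to the unstable disk of $y$, with $w=y$. This gives $(x_0,z_0,D_0)$, with $z_0\to y$ as $n\to\infty$. For any configuration with index $k$, write $r_k=|z_k-x_k|$ and $B_k=B(z_k,\sqrt\eps\,r_k)$. By (G1), we can fix a point $\zeta\in W^u(p)\cap B_0$.

The periods of the $P_n$ tend to infinity and $\lambda(\mu_{P_n})\to0$. By Franks' lemma, we can multiply the center derivative along $P_n$ by a factor $e^{-o(1)}$ so that the center multiplier $\beta_n>0$ at the period (in absolute value) tends to $0$. We get $f_n\to f$, with $f_n=f$ on $P_n$, for which $P_n$ has index $\dim E+1$. We choose the support of this perturbation away from $B_0$ and from the closure of the backward orbit of $\zeta$.

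Suppose that $(x_k,z_k,D_k)$ has been defined. Let $\iota_k=1$ if $z_k\notin\Omega$, and $\iota_k=0$ otherwise. Put
\[
D_k'=D_k+\iota_k\,\eps\,(x_k-z_k).
\]
We say that there is a \emph{push} at step $k$ if $\iota_k=1$. The disk $D'_k$ meets $x_k+(E\oplus E^c)$ at a point $w$ within $3\theta r_k$ of its center, and $|w-x_k|\le(1-\eps)^{\iota_k}r_k(1+o(1))$. By \eqref{e.dom}, the distance from $f_n^T(w)$ to $P_n$ is at most
\[
r^*=(1-\eps)^{\iota_k}e^{S_T(x_k)+o(1)}r_k .
\]
Also, $f_n^T(D_k')$ contains a disk centered at $f_n^T(w)$ of radius $\frac\eps4e^{4\kappa T+S_T(x_k)}r_k\ge 2r^*/\theta$. Its slope is still $o(1)$, because $f_n^T$ contracts the cones around $F$. It is disjoint from $P_n$, because $D'_k$ is. Lemma~\ref{l.select} gives the next configuration, with $D_{k+1}\subset f_n^T(D'_k)$ and
\begin{equation}\label{e.step}
\log(r_{k+1}/r_k)\le S_T(x_k)-\eps\,\iota_k+o(1).
\end{equation}
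Moreover $d(x_{k+1},f^Tx_k)=O(r_k)$.

\begin{lemma}\label{l.decay}
There is $k_1$ such that $r_{k+k_1}\le r_k/2$ for all $k$ and all large $n$.
\end{lemma}

\begin{proof}
The function $\phi=S_T-\eps\mathbf 1_{M\setminus\overline\Omega}$ is upper semicontinuous. Its integral is negative for every $f^T$-invariant probability on $K$. Indeed, the integral of $S_T$ is at most $0$. If the measure gives no mass to $M\setminus\overline\Omega$, then it is carried by $\Pi\cap K$, where the center exponents are strictly negative.

By compactness, for some $k_1$, every Birkhoff sum of $\phi$ of length $k_1$ for $f^T|_K$ is less than $-1$. By semicontinuity, the same bound holds for $\sum(S_T(x_i)-\eps\iota_i)$ over any $k_1$ consecutive steps, when $n$ is large. Now apply \eqref{e.step}. By induction, all the $r_k$ are $O(r_0)$, which justifies the error terms above.
\end{proof}

\subsection{The pushes do not interfere}

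\begin{lemma}\label{l.disj}
Let $n$ be large and let $\iota_k=1$. For $j\ne k$, the ball $B_k$ is disjoint from $B_j$, which contains $D_j$ and $D_j'$. It is also disjoint from $f_n^t(D_j')$ for all $j$ and all $0<t<T$.
\end{lemma}

\begin{proof}
Assume that this fails for arbitrarily large $n$, with $t=0$ in the first case. Comparing distances to $P_n$ gives
\begin{equation}\label{e.comp}
e^{-A}\le r_j/r_k\le e^A .
\end{equation}
By Lemma~\ref{l.decay}, $|j-k|$ is bounded. Along a subsequence, $j-k$ and $t$ are constant and $z_k$ converges to a point $q\in K\setminus\Omega$. This point satisfies $f^\ell(q)=q$, where $\ell=|(j-k)T+t|>0$. As $q\notin\Pi$, its period exceeds $T_*$.

The steps between $j$ and $k$ follow the orbit of $q$ for a time that differs from $\ell$ by less than $T$. By \eqref{e.run}, they include at least $T_*/T-3$ pushes. Since $S_\ell(q)\le0$, the sum of \eqref{e.step} over these steps is at most
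\[
T\log L-\eps(T_*/T-3)+o(1)<-A .
\]
This contradicts \eqref{e.comp}.
\end{proof}

Fix a large $n$. We now stop the pushes, to obtain a $C^1$ perturbation. From some index $k_0$ on, $r_k$ is so small that $x_{k+1}=f^T(x_k)$. Computing the sums $S_T$ with $f_n$, we may also assume that the errors in \eqref{e.step} add up to less than $\log2$ over a period of $P_n$.

Choose $k_2\gg k_0$ and redefine $\iota_k=0$ for $k\ge k_2$. By \eqref{e.step}, the distances $r_k$ still tend to $0$, and for $k\ge k_2$ they are bounded by $C(P_n)\,r_{k_2}$. So the steps $k\ge k_2$ avoid the balls $B_j$ with $j<k_0$. Suppose that such a step meets $B_j$, with $k_0\le j<k_2$. Then the time elapsed is a positive multiple of the period of $P_n$. Hence $r_k\le 4L^T\beta_nr_j<e^{-A}r_j$, which contradicts \eqref{e.comp}. Thus Lemma~\ref{l.disj} remains true.

\begin{proof}[Proof of Proposition~\ref{p.enter}]
Realize the finitely many pushes by diffeomorphisms supported in the corresponding balls $B_k$, and compose with $f_n$. We obtain $g_1\in\cV'$ with $D_{k+1}\subset g_1^T(D_k)$ for all $k$. The nested sets $g_1^{-kT}(D_k)$ have a common point $\xi$. It lies in $W^s(P_n,g_1)$, and its orbit passes through every $D_k$.

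These balls $B_k$ lie away from $\Pi$, and $B_0$ is one of them. Let $B_k$ be the first one met by the $f$-orbit of $\zeta$. Up to that time, this orbit lies in $W^u(p,g_1)$.

Consider the ball $B(z_k,\rho\sqrt\eps\,r_k)$. It avoids $P_n$ and the orbit of $p$. Its first $N$ iterates are disjoint, because $z_k$ is close to $K\setminus\Omega$. We apply Lemma~\ref{l.hay} to this ball, to a far backward iterate of $\zeta$, and to a far forward iterate of $\xi$. This gives $g$.
\end{proof}

\section{Gates and proof of Theorem~\ref{t1}}\label{s.gates}

\begin{proposition}\label{p.gate}
Let $(\nu,K)$ be a limit pair with $|\lambda(\nu)|\le\kappa$. If $K$ is not neutral, or if $K$ contains a gate, then $\nu\in\cP(H)$.
\end{proposition}

\begin{proof}
Let $P_n$ be the corresponding orbits and put $\lambda_n=\lambda(\mu_{P_n})$. If infinitely many $P_n$ lie in $H$, we are done. So assume that none does.

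\smallskip\noindent\emph{The exponent $\lambda(\nu)$ is zero.}
Otherwise we may assume, reversing time, that it is positive. Choose $x_n\in P_n$ at a maximum of the Birkhoff sums of $\psi-\lambda_n$ along $P_n$. Then $S_k(x_n)\le k\lambda_n\le S^-_k(x_n)$ for all $k$. So the $x_n$, and their limit $x\in K$ along a subsequence, have stable and unstable disks of uniform size and complementary dimensions. For large $n$, the disks of $x_n$ cross those of $x$. Hence $P_n\subset H$, a contradiction.

\smallskip\noindent\emph{Finding a gate.}
Consider the following property, up to passing to a subsequence.
\begin{itemize}
\item[(U)] There are an unstable gate $z$, a constant $C$, and points $x_n\in P_n$ with $x_n\to z$ and $S_k(x_n)\le C+\kappa k$ for all $k$.
\end{itemize}
Let (S) be the same property for $f^{-1}$. By Lemma~\ref{l.gate}, (U) implies $P_n\subset U(f)$ for large $n$, and (S) implies $P_n\subset S(f)$. So they cannot both hold.

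If $K$ is neutral and contains an unstable gate, then (U) holds, since the bound on $S_k$ is valid for all orbits that stay near $K$.

Property (U) also holds if $K$ carries a measure with positive center exponent. In that case, the maximal ergodic theorem gives $0<\chi<\kappa$ and $y\in K$ with $S^-_k(y)\ge2\chi k$ for all $k$. Take $y_n\in P_n$ converging to $y$. Since $\lambda_n<\chi$, the sequence $j\mapsto S_j(y_n)-\chi j$ has a maximum on $j\ge0$, say at $j_n$. The point $x_n=f^{j_n}(y_n)$ satisfies
\[
S_k(x_n)\le\chi k\quad\text{for all }k,\qquad S_k^-(x_n)\ge\chi k\quad\text{for }k\le k_n,
\]
where $k_n\to\infty$. A limit $z$ of the $x_n$ therefore has an unstable disk tangent to $E^c\oplus F$. This disk lies in $U(f)$, so $z$ is an unstable gate.

Reversing time if necessary, we conclude that (S) holds and that $\lambda\le0$ on all invariant measures on $K$.

\smallskip\noindent\emph{Completing the cycle.}
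Fix a basic open set $\mathcal W\ni\nu$ and a small neighborhood $\cV$ of $f$. For large $n$, Proposition~\ref{p.enter} gives $g\in\cV$ such that $W^u(p,g)$ meets $W^s(P_n,g)$. By the condition on the index of $p$, the dimensions of these manifolds add up to at least $\dim M$. So we can make the intersection transverse by a further small perturbation. Then the continuation of $P_n$ lies in $U(g')$ for all $g'$ close to $g$.

By (S), the continuation of $x_n$ has an unstable disk for $g'$, almost tangent to $F$, whose radius does not depend on $n$ or on $g'$. By Lemma~\ref{l.gate} applied to $f^{-1}$, this disk meets $S(g')$. So the continuation of $P_n$ lies in the chain recurrence class of $p$ for all $g'$ close to $g$.

As $\cV$ is arbitrary, (G4) and (G1) show that $H$ contains a periodic orbit whose measure is in $\mathcal W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
By (G2), $(\mu,\supp\mu)$ is a limit pair. Apply Proposition~\ref{p.gate}.
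\end{proof}

\section{Enlarging a neutral set}\label{s.neutral}

In this section $\Lambda=H$.

\begin{proposition}\label{p.enlarge}
Let $(\mu,K)$ be a limit pair such that $K$ is neutral and $Df$ preserves an orientation of $E^c$ over $K$. If $\mu\notin\cP(H)$, then there is a limit pair $(\mu,K')$ with $K\subsetneq K'$.
\end{proposition}

\subsection{Center curves along a pseudo-orbit}

Since $K$ is neutral, a conformal change of the metric gives $|\psi|<\kappa/2$ on $K$ and preserves \eqref{e.dom}. Let $V$ be a small compact neighborhood of $K$ that avoids the orbit of $p$. Extend the three bundles and the orientation of $E^c$ continuously to $V$. Choose a smooth vector field $X$ on $M$ that is close, on $V$, to the positive unit center vector. Let $g_t$ be the composition of $f$ with the time-$t$ map of $X$.

Let $(x_i)$ be an $\eta$-pseudo-orbit of $f$ in $V$, with $\eta$ small. In charts centered at the $x_i$, with coordinates $(s,c,u)\in E\oplus\mathbb R\oplus F$, the map $g_t$ is a sequence of local maps. A cutoff extends them to global maps
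\[
G^t_i=A_i+\phi^t_i ,
\]
which represent $g_t$ on a ball of fixed radius $\delta_0$. Here $A_i$ is block diagonal and independent of $t$. It contracts $s$ by $e^{-3\kappa}$, expands $u$ by $e^{3\kappa}$, and multiplies $c$ by a number in $[e^{-\kappa},e^\kappa]$. The map $\phi_i^t$ is bounded and $\vartheta$-Lipschitz. We can make $\vartheta$ as small as we wish by shrinking $V$, $\delta_0$, $\eta$ and $|t|$. If the pseudo-orbit is finite, we complete the sequence by linear maps.

We recall the invariant manifold theory of such a sequence \cite{HPS}. The constants $C$ below do not depend on $\vartheta$.
\begin{itemize}
\item[(C1)] The points whose full orbit has bounded coordinates $s,u$ form curves $\gamma^t_i$, parametrized by $c\in\mathbb R$, of slope at most $C\vartheta$. We have $G^t_i\circ\gamma_i^t=\gamma^t_{i+1}\circ h^t_i$, where the $h_i^t$ are increasing, uniformly bi-Lipschitz homeomorphisms of $\mathbb R$.
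\item[(C2)] The maps $\gamma_i^t$ and $h_i^t$ depend continuously on the sequence $(G_k^t)_k$ for the product topology, uniformly on bounded sets of $c$.
\item[(C3)] The points whose backward orbit has bounded coordinate $s$ form a $C\vartheta$-Lipschitz graph over $(c,u)$. Each point $q$ of this graph is backward asymptotic to a point of the curve. The distance between the two backward orbits is at most $C$ times the distance from $q$ to the curve.
\item[(C4)] Let $(G_i)$ and $(G_i')$ be two such sequences with the same $A_i$ and with $\sup_i\|G_i-G'_i\|_\infty\le e$. Then $|\gamma_i-\gamma_i'|\le Ce$. Moreover, $h_i(c)-h_i'(c)$ differs by at most $C\vartheta e$ from the center component of $(G_i-G_i')(\gamma'_i(c))$.
\end{itemize}
To check (C4), compare the two orbits that have center coordinate $c$ at time $i$, in the supremum norm with weights $e^{-2\kappa|k-i|}$. Solve for $s$ from the past, for $u$ from the future, and for $c$ from time $i$. This bounds their difference by $Ce$, and the second assertion follows.

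We fix $\vartheta$ small, and with it $V$ and $\delta_0$. Applying (C4) to $G_i^t$ and $G^t_i-G^t_i(0)$ gives
\begin{equation}\label{e.sign}
|\gamma_i^t(0)|\le C(|t|+\eta),\qquad |h_i^t(0)-t|\le\tfrac12|t|+C\eta
\end{equation}
along the pseudo-orbit.

\subsection{Inserting many turns}

Let $O_n$ be periodic orbits of $f$, of periods $\pi_n$, with $(\mu_{O_n},O_n)\to(\mu,K)$. Take pseudo-orbits in $H$, with jumps tending to $0$, from $p$ to a point of $K$ and back. Keep the maximal piece in $V$ around the visit to that point. Its two ends lie outside a fixed open neighborhood $V'$ of $K$.

At this visit, insert $m'+m+m'$ turns along $O_n$. We obtain an $\eta_n$-pseudo-orbit $(x_i)_{0\le i\le\ell}$ in $V$, with $\eta_n\to0$. Let $[i_1,i_2]$ be the time interval of the $m$ middle turns. We write $\hat\gamma_i^t$ and $\hat h_i^t$ for the $\pi_n$-periodic curves and maps of the orbit $O_n$ itself.

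Fix $\delta>0$, much smaller than $\delta_0$ and than the distance from $K$ to $M\setminus V'$. Put $t_n=\sqrt{\eta_n}$ and $\sigma_n=Ct_n$. For a suitable $C$ and for $|t|\le t_n$, the number $\sigma_n$ bounds $|h^t_i-h^0_i|$ and $|h_i^0(0)|$, and the same quantities for the inverse maps. Define two \emph{envelopes} by $\underline a_0=\overline a_0=0$ and
\[
\overline a_{i+1}=\min\big(h^0_i(\overline a_i)+\sigma_n,\,2\delta\big),\qquad
\underline a_{i+1}=\max\big(h^0_i(\underline a_i)-\sigma_n,\,-2\delta\big).
\]
They do not depend on $t$, and $\underline a_i\le0\le\overline a_i$. By induction:
\begin{equation}\label{e.reach}
\parbox{0.8\linewidth}{each $c\in[\underline a_i,\overline a_i]$ is the end of a $\sigma_n$-pseudo-orbit of $(h^0_k)$ that starts from $0$ at time $0$ and stays between the envelopes.}
\end{equation}

For $|t|\le t_n$, define $a_0(t)=0$ and $a_{i+1}(t)=h_i^t(a_i(t))$, with two exceptions that we call \emph{resets}:
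\begin{itemize}
\item if $\overline a_{i+1}=2\delta$ and $h^t_i(a_i)>\delta$, we put $a_{i+1}=\delta$;
\item if $\underline a_{i+1}=-2\delta$ and $h^t_i(a_i)<-\delta$, we put $a_{i+1}=-\delta$.
\end{itemize}
Then $a_i(t)$ is continuous in $t$ and stays between the envelopes, so $|a_i|\le2\delta$. Define $b_i(t)$ in the same way backwards from $b_\ell=0$, using the inverse maps and their own envelopes.

By \eqref{e.sign}, all the numbers $h_i^{t_n}(0)$ are positive and all the numbers $h_i^{-t_n}(0)$ are negative. This is where the orientation is used. Resets do not change signs. Therefore the continuous function
\[
t\longmapsto h^t_{i_2-1}\circ\dots\circ h^t_{i_1}(a_{i_1}(t))-b_{i_2}(t)
\]
is positive at $t_n$ and negative at $-t_n$. Let $t$ be a zero. Let $(z_i)$ be the full orbit of $(h_i^t)$ with $z_{i_1}=a_{i_1}$, so that $z_{i_2}=b_{i_2}$.

\begin{lemma}\label{l.confine}
Given $n$ and $m$, if $m'$ is large enough, then $|z_i|\le3\delta$ for $i_1\le i\le i_2$.
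\end{lemma}

\begin{proof}
Let $(\hat z_i)$ be the orbit of $(\hat h^t_i)$ with $\hat z_{i_1}=z_{i_1}$. By (C2), for large $m'$ we have $|z_i-\hat z_i|<\delta/4$ on $[i_1-\pi_n,i_2+\pi_n]$.

Suppose that $z_k>3\delta$ for some $k\in[i_1,i_2]$; the other sign is symmetric. The sequence $j\mapsto\hat z_{k+j\pi_n}$ is monotone, being an orbit of an increasing map. So $z_{k'}>\frac52\delta$ for some $k'$ in $[i_1-\pi_n,i_1)$ or in $(i_2,i_2+\pi_n]$. By the symmetry between $a$ and $b$, we may assume the former.

Then $z_{k'}>a_{k'}$, whereas $z_{i_1}=a_{i_1}$. The inequality $z_i>a_i$ can only be lost at a reset to $-\delta$. Hence $z_l\le-\delta$ for some $l$ with $k'<l<k$. So $\hat z$ is positive, then negative, then positive again.

This is impossible. By \eqref{e.sign} with $\eta=0$, all the numbers $\hat h^t_i(0)$ have the sign of $t$. If $t\ge0$, a positive value stays positive. If $t\le0$, a negative value stays negative.
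\end{proof}

From now on $m'$ is chosen in terms of $n$ and $m$. Let $j_-\le i_1$ be the time of the last reset of $a$ up to $i_1$, or $0$ if there is none. Define $j_+\ge i_2$ similarly from $b$. We have $|z_i|\le3\delta$ on $[j_-,j_+]$. So the points $\gamma^t_i(z_i)$, $j_-\le i\le j_+$, form a true orbit segment $\Sigma_{n,m}$ of $g_t$. It stays $C\delta$-close to the pseudo-orbit and makes at least $m$ turns near $O_n$.

For fixed $n$, let $m\to\infty$ along a subsequence such that the two ends of $\Sigma_{n,m}$ converge, and such that each end is either always or never a reset. Then let $n\to\infty$ along a subsequence with the same properties. Call $\mathbf a$ and $\mathbf b$ the limits of the initial and final points.

\begin{lemma}\label{l.ends}
The points $\mathbf a$ and $\mathbf b$ belong to $H$. Each of them is a gate or lies outside $V'$.
\end{lemma}

\begin{proof}
By \eqref{e.reach} and (C4), $\mathbf a\in U(f)$. Likewise $\mathbf b\in S(f)$. The segments $\Sigma_{n,m}$ are pseudo-orbits of $f$, with jumps tending to $0$, from near $\mathbf a$ to near $\mathbf b$. So both points lie in $H$.

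If the initial point is not a reset, then $\mathbf a$ is a limit of points $x_0$, by \eqref{e.sign}. In that case it lies outside $V'$.

Suppose that the initial point is a reset, say to $\delta$. Then $\overline a_{j_-}=2\delta$. Since $\sigma_n\to0$, we have $j_-\to\infty$. Shift the time $j_-$ to $0$ and pass to a limit of the charts and of the maps $G^0_i$. The arcs $\gamma^0_{j_-}([0,2\delta])$ converge to an arc $I$, and $\mathbf a$ is its point with parameter $\delta$. By \eqref{e.reach}, $I\subset U(f)$, and the backward orbits of the points of $I$ stay within $C\delta$ of the centers of the charts.

Now take a point near $\mathbf a$ on the graph given by (C3). Its backward orbit stays in the region where the extended maps represent $f$, and it is asymptotic to that of a point of $I$. So this point belongs to $U(f)$. Thus $\mathbf a$ is an unstable gate. The argument for $\mathbf b$ is the same.
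\end{proof}

\subsection{Closing the segments}

In what follows, $\omega(\delta)$ denotes a quantity that tends to $0$ with $\delta$. Since $\mu\notin\cP(H)$ and $\lambda(\mu)=0$, Proposition~\ref{p.gate} shows that, for small $\delta$:
\begin{equation}\label{e.nogate}
\text{no limit pair whose measure is $\omega(\delta)$-close to $\mu$ contains a gate.}
\end{equation}
Note also that a Hausdorff limit of periodic orbits of maps tending to $f$ is chain transitive. If it contains $\mathbf a$ or $\mathbf b$, it is contained in $H$.

Let $Z_n$ be the union, over $|t|\le t_n$, of the periodic orbits of $g_t$ of the form $(\hat\gamma_i^t(c_i))_i$ with $|c_i|\le3\delta$ for all $i$. These orbits follow $O_n$ within $C\delta$. By (G3) and \eqref{e.nogate}, the sets $Z_n$ do not accumulate at a gate. Nor do they accumulate outside $V'$. By Lemma~\ref{l.ends}, some closed neighborhood $W$ of $\{\mathbf a,\mathbf b\}$ is disjoint from $Z_n$ for all large $n$.

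\begin{lemma}\label{l.visits}
For fixed large $n$, the number of points of $\Sigma_{n,m}$ in $W$ is bounded by a number $v_n$ independent of $m$.
\end{lemma}

\begin{proof}
Otherwise, there are two visits to $W$ with the following properties as $m\to\infty$. They occur at the same phase of $O_n$, their center coordinates have the same limit $c$, and their distance in time to the ends of $\Sigma_{n,m}$ and of the inserted turns tends to infinity.

Let $t$ be a limit of the parameters. By (C2), $c$ is chain recurrent, through bounded chains, for the return map of $(\hat h^t_i)$ at that phase. This map is an increasing homeomorphism of $\mathbb R$, so $c$ is a fixed point. Its orbit is a limit of turns of $\Sigma_{n,m}$. It therefore lies in $Z_n$ and meets $W$, a contradiction.
\end{proof}

\begin{lemma}\label{l.close}
There is a limit pair $(\nu_\delta,K_\delta)$ such that $\nu_\delta$ is $\omega(\delta)$-close to $\mu$, the set $K_\delta$ contains $\mathbf a$ or $\mathbf b$, and $K$ lies in the $C\delta$-neighborhood of $K_\delta$.
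\end{lemma}

\begin{proof}
Let $e_n$ be the length of the pseudo-orbit before the turns were inserted. Choose $m=m_n$ so large that the ends of $\Sigma_n=\Sigma_{n,m_n}$ converge to $\mathbf a$ and $\mathbf b$, and that $\Sigma_n$ has a piece disjoint from $W$ of length greater than $n(v_n+1)(\pi_n+e_n)$. This is possible by Lemma~\ref{l.visits}. We call it the \emph{marked piece}, and we will remove a bounded number of points from its ends when needed. Write $g_n$ for the map $g_t$ of which $\Sigma_n$ is an orbit segment. Then $g_n\to f$.

Suppose that $\mathbf a$ is periodic. The segments $\Sigma_n$ leave a small neighborhood of its orbit before the marked piece. They thus accumulate at a non-periodic point $\mathbf a'\in W^u(\mathbf a)\cap H$ in the interior of $W$, and we start them near $\mathbf a'$. If $\mathbf a$ is not periodic, put $\mathbf a'=\mathbf a$. Define $\mathbf b'$ symmetrically. Any compact invariant set that contains $\mathbf a'$ or $\mathbf b'$ contains $\mathbf a$ or $\mathbf b$.

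Fix a neighborhood $\cV$ of $f$. Apply Lemma~\ref{l.hay} to $\cV$, and again to the resulting neighborhood $\cV'$, so that it can be used twice in succession. Let $N$ be the larger of the two integers. We use tubes over small balls in $W$ centered at $\mathbf a'$ and $\mathbf b'$. After removing $N+1$ points from the start of the marked piece, we may assume that it avoids the tubes. Let $\Sigma_n^-$ be the part of $\Sigma_n$ before the marked piece, extended by $N$ backward iterates.

If the sets $\Sigma_n^-$ accumulate at $\mathbf b'$, we apply Lemma~\ref{l.hay} at $\mathbf b'$. It connects the last point of the marked piece to its first point.

Otherwise, we choose the tubes so small that they are disjoint, and that the tube at $\mathbf b'$ avoids the part of $\Sigma_n$ before the marked piece. By (G1), some orbit segment of $f$ goes from the inner ball at $\mathbf b'$ to the inner ball at $\mathbf a'$. This segment persists for $g_n$, and its length does not depend on $n$. We apply Lemma~\ref{l.hay} at $\mathbf b'$ to send the last point of the marked piece into the inner ball at $\mathbf a'$. This does not change the backward orbit of the first point of the marked piece up to its visit to that ball. A second application, at $\mathbf a'$, closes the orbit.

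In both cases we obtain a map in $\cV$ with a periodic orbit that contains the marked piece and meets one of the tubes. By the last assertion of Lemma~\ref{l.hay}, this orbit consists of $O(v_n+1)$ subsegments of $\Sigma_n$ and $O(v_n+1)$ other points. The implied constants do not depend on $n$. In view of the length of the marked piece, all but a proportion $O(1/n)$ of its points belong to complete turns near $O_n$.

Now let $n\to\infty$, shrink the tubes and $\cV$, and apply (G3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.enlarge}]
By \eqref{e.nogate}, the set $K_\delta$ contains no gate. So, by Lemma~\ref{l.ends}, it contains a point outside $V'$. The neighborhood $V'$ does not depend on $\delta$, and the set of limit pairs is compact. As $\delta\to0$, the pairs $(\nu_\delta,K_\delta)$ therefore accumulate at a limit pair $(\mu,K')$ with $K\subset K'$ and $K'\not\subset V'$.
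\end{proof}

\section{Proof of Theorem~\ref{t2} and of Corollary~\ref{c.far}}

\begin{proof}[Proof of Theorem~\ref{t2}]
Suppose that $\mu\notin\cP(H)$. Consider the family of sets $K$ such that $(\mu,K)$ is a limit pair. It is nonempty by (G2), and it is compact in the Hausdorff topology. The closure of the union of a nested subfamily is a Hausdorff limit of its members. By Zorn's lemma, the family has a maximal element $K$.

By Proposition~\ref{p.gate}, $K$ is neutral. Proposition~\ref{p.enlarge} then contradicts the maximality of $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.far}]
Let $\mu$ be an ergodic measure on $H$. If $\mu$ is hyperbolic, its stable/unstable splitting is dominated, by \eqref{e.csy}. By \cite[Proposition 1.4]{C3}, $\mu$ is then a limit of periodic orbits of a homoclinic class that contains $\supp\mu$. By (G1), this class is $H$.

Otherwise, the exponent of $\mu$ along some $E_i$ vanishes. Put $E^c=E_i$, and let $E$ and $F$ be the sums of the bundles before and after it in \eqref{e.csy}. By domination, a periodic orbit of $H$ with sufficiently small exponent along $E_i$ has index $\dim E$ or $\dim E+1$. So the Standing hypothesis holds with $\Lambda=H$.

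A set that contains a periodic point is not neutral, so Theorem~\ref{t1} gives item (2).

Under the hypothesis of item (1), Theorem~\ref{t2} shows that $\cP(H)$ contains all the ergodic measures on $H$. Since $\cP(H)$ is closed and convex, it equals $\cM_f(H)$. A metrizable simplex with dense extreme points is a point or the Poulsen simplex \cite{LOS}. The ergodic measures form a $G_\delta$ subset of $\cM_f(H)$, and we have just seen that it is dense. Finally, periodic points are dense in $H$, so the measures that charge a given nonempty open subset of $H$ form an open and dense set. Hence a generic measure is ergodic and has support $H$.
\end{proof}

\begin{thebibliography}{CMP}

\bibitem[ABC]{ABC} F.~Abdenur, C.~Bonatti, S.~Crovisier, \emph{Nonuniform hyperbolicity for $C^1$-generic diffeomorphisms}, Israel J. Math. 183 (2011).

\bibitem[Ar]{Ar} M.-C.~Arnaud, \emph{Cr\'eation de connexions en topologie $C^1$}, Ergodic Theory Dynam. Systems 21 (2001).

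\bibitem[BBG]{BBG} J.~Bochi, C.~Bonatti, K.~Gelfert, \emph{Dominated Pesin theory: convex sum of hyperbolic measures}, Israel J. Math. 226 (2018).

\bibitem[Bo]{Bo} C.~Bonatti, \emph{Towards a global view of dynamical systems, for the $C^1$-topology}, Ergodic Theory Dynam. Systems 31 (2011).

\bibitem[BC]{BC} C.~Bonatti, S.~Crovisier, \emph{R\'ecurrence et g\'en\'ericit\'e}, Invent. Math. 158 (2004).

\bibitem[BGW]{BGW} C.~Bonatti, S.~Gan, L.~Wen, \emph{On the existence of non-trivial homoclinic classes}, Ergodic Theory Dynam. Systems 27 (2007).

\bibitem[BZ]{BZ} C.~Bonatti, J.~Zhang, \emph{Periodic measures and partially hyperbolic homoclinic classes}, arXiv:1609.08489.

\bibitem[CMP]{CMP} C.~Carballo, C.~Morales, M.~J.~Pacifico, \emph{Homoclinic classes for generic $C^1$ vector fields}, Ergodic Theory Dynam. Systems 23 (2003).

\bibitem[C1]{C1} S.~Crovisier, \emph{Periodic orbits and chain-transitive sets of $C^1$-diffeomorphisms}, Publ. Math. IH\'ES 104 (2006).

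\bibitem[C2]{C2} S.~Crovisier, \emph{Birth of homoclinic intersections: a model for the central dynamics of partially hyperbolic systems}, Ann. of Math. 172 (2010).

\bibitem[C3]{C3} S.~Crovisier, \emph{Partial hyperbolicity far from homoclinic bifurcations}, Adv. Math. 226 (2011).

\bibitem[CSY]{CSY} S.~Crovisier, M.~Sambarino, D.~Yang, \emph{Partial hyperbolicity and homoclinic tangencies}, J. Eur. Math. Soc. 17 (2015).

\bibitem[GS]{GS} S.~Gan, Y.~Shi, \emph{$C^r$-closing lemma for partially hyperbolic diffeomorphisms with 1D-center bundle}, arXiv:2004.06855.

\bibitem[Go]{Go} N.~Gourmelon, \emph{Adapted metrics for dominated splittings}, Ergodic Theory Dynam. Systems 27 (2007).

\bibitem[Ha]{Ha} S.~Hayashi, \emph{Connecting invariant manifolds and the solution of the $C^1$ stability and $\Omega$-stability conjectures for flows}, Ann. of Math. 145 (1997).

\bibitem[HPS]{HPS} M.~Hirsch, C.~Pugh, M.~Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

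\bibitem[LOS]{LOS} J.~Lindenstrauss, G.~Olsen, Y.~Sternfeld, \emph{The Poulsen simplex}, Ann. Inst. Fourier 28 (1978).

\bibitem[Ma]{Ma} R.~Ma\~n\'e, \emph{An ergodic closing lemma}, Ann. of Math. 116 (1982).

\bibitem[SW]{SW} Y.~Shi, X.~Wang, \emph{$C^r$-chain closing lemma for certain partially hyperbolic diffeomorphisms}, arXiv:2210.15896.

\bibitem[Si]{Si} K.~Sigmund, \emph{Generic properties of invariant measures for Axiom A diffeomorphisms}, Invent. Math. 11 (1970).

\bibitem[Wa]{Wa} X.~Wang, \emph{Hyperbolicity versus weak periodic orbits inside homoclinic classes}, arXiv:1504.03153.

\bibitem[We]{We} L.~Wen, \emph{A uniform $C^1$ connecting lemma}, Discrete Contin. Dyn. Syst. 8 (2002).

\bibitem[YZ]{YZ} D.~Yang, J.~Zhang, \emph{Non-hyperbolic ergodic measures and horseshoes in partially hyperbolic homoclinic classes}, arXiv:1803.06572.

\bibitem[YY]{YY} F.~Yang, J.~Yang, \emph{Aperiodic classes, Newhouse phenomenon and the strong Palis conjecture}, research announcement, arXiv:2612.26711.

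\end{thebibliography}

\end{document}
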